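\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rhp}[theorem]{Riemann--Hilbert Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\iv}[2]{[\![#1,#2]\!]}

\title{A short proof of the Riemann--Hilbert representation\\
for Sobolev orthogonal polynomials}
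\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a real polynomial of even degree $D\geq4$ with positive leading
coefficient, and let $\lambda>0$. Little recently proved that the polynomials
orthogonal with respect to
\[
\langle P,Q\rangle_S=\int_\R\big(P(x)Q(x)+\lambda P'(x)Q'(x)\big)\e^{-V(x)}\dd x
\]
are multiple orthogonal polynomials, that they are encoded by a $D\times D$
Riemann--Hilbert problem, and that their projection kernel obeys a
Christoffel--Darboux-type formula. We give a short, self-contained proof of all
three statements. The WKB analysis in complex sectors is replaced by a dimension
count and the uniqueness of a moment problem on a star. The Christoffel--Darboux
formula is obtained by evaluating one polynomial identity at one point, with no
recurrence relation.
\end{abstract}

\tableofcontents

\section{Introduction}

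Sobolev orthogonal polynomials arise when one wishes to approximate a function
and its derivative simultaneously, in the sense of least squares, by a
polynomial and its derivative. They have been studied since the 1960s, often by
means of integration by parts \cite{Althammer}; see \cite{MX} for a survey.
Ordinary orthogonal polynomials are characterised by the Riemann--Hilbert problem
(RHP) of Fokas, Its and Kitaev \cite{FIK}, and multiple orthogonal polynomials by
that of Van Assche, Geronimo and Kuijlaars \cite{VAGK}. Little \cite{Little},
building on his work on skew-orthogonal polynomials \cite{LittleSkew}, recently
found such a characterisation for a class of Sobolev orthogonal polynomials. The
purpose of this article is to give a simpler proof of his theorem.

We first fix the setting. Let $\lambda>0$, let $V(x)=\gamma x^D+\bigO(x^{D-1})$ be
a real polynomial with $\gamma>0$ and $D\geq4$ even, and put
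\begin{equation}\label{sob}
\langle P,Q\rangle_S=\int_\R\big(PQ+\lambda P'Q'\big)\e^{-V}\dd x,
\qquad
Lf=f+\lambda V'f'-\lambda f''.
\end{equation}
Write $P_n$ for the monic orthogonal polynomial of degree $n$ for
$\langle\cdot,\cdot\rangle_S$, and $h_n=\langle P_n,P_n\rangle_S$. The
\emph{dual polynomials} and the \emph{projection kernel} are, for $n\geq1$,
\begin{equation}\label{kernel}
\Psi_n=\frac{LP_n}{\lambda nD\gamma},
\qquad
\mathbb{K}_n(x,y)=\sum_{m=0}^{n-1}\frac{P_m(x)\,(LP_m)(y)}{h_m}.
\end{equation}
The main results of \cite{Little}, which we prove here under the same hypotheses
and with the same weights and normalisations, are the following. They hold for
every $n\geq1$.
\begin{enumerate}[label=(\arabic*)]
\item $\Psi_n$ is a multiple orthogonal polynomial of Type II, and $P_n$ is one
of Type I, for a system of $D-1$ weights which does not depend on $n$
(Corollary~\ref{MOP}).
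\item The $D\times D$ problems RHP~\ref{RHP1} and RHP~\ref{RHP2} have unique
solutions $A_n$ and $\widehat A_n=A_n^{-\mathsf T}$, and these satisfy
$(A_n)_{11}=\Psi_n$ and $(\widehat A_n)_{22}=P_n$
(Theorems~\ref{solution} and~\ref{CD}).
\item The kernel is given by (Theorem~\ref{CD})
\begin{equation}\label{CDformula}
\mathbb{K}_n(x,y)=-\frac1{2\pi\ii}\,
\frac{\big(A_n^{-1}(x)A_n(y)\big)_{21}}{x-y}.
\end{equation}
\end{enumerate}

The main difficulty is to show that a polynomial $Q$ has the form $LP$, with $P$
a polynomial, as soon as $D-2$ specific contour integrals of $Q$ vanish
(Proposition~\ref{image}). In \cite{Little}, which contains the only earlier proof
we know of, this is done by solving $LP=Q$ by variation of parameters and bounding
the solution in every direction of the complex plane. That route requires $2D$
Sibuya solutions, uniform asymptotics for them and their derivatives in
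overlapping curvilinear sectors, and the Stokes relations between them.

We never solve $LP=Q$. The image of $L$ on polynomials has codimension $D-2$ and
is annihilated by the $D-2$ integrals, so it is enough to show that the integrals
are linearly independent. Their weights live on different rays, and have enough
decay to be determined by their moments. Independence follows at once. All that
we need from the differential equation is one bounded solution on each of $D$
rays. A second simplification concerns \eqref{CDformula} and the identity
$(\widehat A_n)_{22}=P_n$. In \cite{Little} these come from a separate analysis of
the dual RHP, a matrix recurrence in $n$, a telescoping sum and a computation at
$n=1$. We obtain both by expanding $(y-x)\mathbb{K}_n(x,y)$ in the first column of
$A_n(y)$.

Let us indicate where the ingredients come from. The weights and the RHPs are
Little's. So are the easy half of Proposition~\ref{image}, the positivity
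arguments in Lemmas~\ref{basis} and~\ref{interp}, and the deduction of~(1) from
them. The integral equation in Lemma~\ref{rays} is of a classical kind
\cite{Olver,Sibuya}; it is the one in \cite{Little}, restricted to a ray. Counting
the solutions of a moment recurrence and matching them with independent contour
integrals is a familiar strategy for semiclassical functionals \cite{MR,Bertola}
and loop equations \cite{Eynard}, and Proposition~\ref{image} may be viewed as a
concrete case of the period duality of Bloch and Esnault \cite{BE}.
Lemma~\ref{moments} adapts the classical determinacy argument for exponentially
decaying weights. Deriving a Christoffel--Darboux formula from the reproducing
property is an idea we take from Daems and Kuijlaars \cite{DK}, who start from the
Riemann--Hilbert side of the identity, whereas we start from the kernel. No result
of these works is assumed below.

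\subsection{Notation}

\begin{enumerate}[label=(\arabic*)]
\item $\iv ab=\mathbb{Z}\cap[a,b]$ and $J=\iv1{D-1}\setminus\{D/2\}$, so that
$|J|=D-2$. The indicator function of a set $E$ is $\chi_E$, and $W[f,g]=fg'-f'g$.
\item $\Pol$ is the space of complex polynomials and $\Pol_m$ the subspace of
degree at most $m$. The form \eqref{sob} is extended bilinearly to $\Pol$.
\item Let $\zeta=\e^{2\pi\ii/D}$ and $\Sigma_k=\zeta^k[0,\infty)$ for
$k\in\iv0{D-1}$. These rays form the star $\Sigma$. They are oriented outwards,
except that $\Sigma_{D/2}$ is oriented inwards, so that $\R\subset\Sigma$ has its
usual orientation.
\item For a function $g$ on $\Sigma\setminus\{0\}$ and $t>0$ we put
$g_k(t)=g(\zeta^kt)$ if $k\neq D/2$, and $g_{D/2}(t)=-g(-t)$. The integral of $g$
and its Cauchy transform are then
\[
\int_\Sigma g\dd x=\sum_k\zeta^k\int_0^\infty g_k(t)\dd t,
\qquad
Cg(z)=\frac1{2\pi\ii}\int_\Sigma\frac{g(x)}{x-z}\dd x
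=\frac1{2\pi\ii}\sum_k\int_0^\infty\frac{g_k(t)\dd t}{t-\zeta^{-k}z}.
\]
\end{enumerate}

\section{Riemann--Hilbert representation}

We use two elementary properties of $L$. The first is the pointwise identity
\begin{equation}\label{green}
\e^{-V}f\,Lg=\e^{-V}(fg+\lambda f'g')-\lambda\big(\e^{-V}fg'\big)',
\end{equation}
which on integration gives
\begin{equation}\label{byparts}
\int_\R Q\,(LP)\,\e^{-V}\dd x=\langle Q,P\rangle_S,\qquad P,Q\in\Pol.
\end{equation}
The second is that
\begin{equation}\label{degree}
L1=1,\qquad
Lx^m=\lambda mD\gamma\,x^{m+D-2}+\text{lower order terms}\quad(m\geq1).
\end{equation}
Thus $\Psi_n$ is monic of degree $n+D-2$, and
$L\Pol\cap\Pol_{n+D-3}=L\Pol_{n-1}$ for $n\geq1$. Moreover every degree occurs
exactly once in the list $L1,\ x,\dots,x^{D-2},\ Lx,\ Lx^2,\dots$, which is
therefore a basis of $\Pol$. Hence
\begin{equation}\label{codim}
\dim\big(\Pol/L\Pol\big)=D-2.
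\end{equation}

\subsection{The homogeneous problem on a ray}

\begin{lemma}\label{rays}
For each $k\in\iv0{D-1}$ there is a unique entire solution $f_k$ of $Lf=0$ such
that $f_k'$ is bounded on $\Sigma_k$ and $f_k(z)\to a_k:=(-1)^k\e^{-\ii\pi/4}$ as
$z\to\infty$ along $\Sigma_k$.
\end{lemma}

\begin{proof}
Put $v(t)=V(\zeta^kt)=\gamma t^D+\bigO(t^{D-1})$ and $\mu=\zeta^{2k}/\lambda$. In
terms of $u(t)=f(\zeta^kt)$ the equation reads $(\e^{-v}u')'=\mu\e^{-v}u$. Take
$T>0$ so large that $\operatorname{Re}v'(t)\geq\gamma t^{D-1}$ for $t\geq T$. Then,
for $s\geq T$,
\[
\int_s^\infty\big|\e^{v(s)-v(r)}\big|\dd r
\leq\int_s^\infty\e^{-\gamma s^{D-1}(r-s)}\dd r=\frac1{\gamma s^{D-1}}.
\]
As $D>2$, this bound is integrable on $[T,\infty)$. After increasing $T$, the
right-hand side of
\[
u(t)=a_k+\mu\int_t^\infty\!\!\int_s^\infty\e^{v(s)-v(r)}u(r)\dd r\dd s
\]
is therefore a contraction on the bounded continuous functions on $[T,\infty)$.
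Its fixed point tends to $a_k$, has the bounded derivative
$u'(t)=-\mu\e^{v(t)}\int_t^\infty\e^{-v}u\dd r$, and solves the differential
equation. Since $f''=V'f'+\lambda^{-1}f$ is linear with entire coefficients, this
solution extends to an entire one.

The Wronskian of two solutions is a constant multiple of $\e^V$. If both have the
stated properties, it is bounded on $\Sigma_k$ and hence zero. The solutions are
then proportional, and equal because they have the same nonzero limit.
\end{proof}

\begin{lemma}\label{basis}
The solutions $f_0$ and $f_{D/2}$ are linearly independent.
\end{lemma}

\begin{proof}
Otherwise $f_0$ and $f_0'$ are bounded on all of $\R$. Integrating \eqref{green}
over $\R$ with $f=\overline{f_0}$ and $g=f_0$ gives
$\int_\R(|f_0|^2+\lambda|f_0'|^2)\e^{-V}\dd x=0$, which is impossible.
\end{proof}

\begin{definition}\label{weights}
For $j\in J$, define the constants $\beta_j,\kappa_j$ by
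\begin{equation}\label{relation}
f_j=\beta_jf_0+\kappa_jf_{D/2}.
\end{equation}
The weights on $\Sigma\setminus\{0\}$ are
\[
w=\e^{-V}\chi_\R,\qquad
\omega_j=\e^{-V}\big(f_j\chi_{\Sigma_j}-\beta_jf_0\chi_{\Sigma_0}
+\kappa_jf_{D/2}\chi_{\Sigma_{D/2}}\big),
\]
and $\bom$ is the row vector $(\omega_j)_{j\in J}$. For $Q\in\Pol$ and $m\geq0$ we
set
\[
\Xi_m[Q]=\int_\R x^mQ\,\e^{-V}\dd x,\qquad
\Theta_j[Q]=-\frac1{2\pi\ii}\int_\Sigma Q\,\omega_j\dd x.
\]
\end{definition}

On each ray, the weights and their first derivatives are
$\bigO(\e^{-\gamma|x|^D/2})$ by Lemma~\ref{rays}.

\begin{remark}
These are exactly the weights of \cite{Little}. There the Sibuya solution $Y_{2k}$
is defined as $a_k\e^{-V/2}F_{2k}$, where $F_{2k}$ solves $LF=0$ and tends to $1$
in a sector around $\Sigma_k$. By Cauchy's estimate any such function has bounded
derivative on $\Sigma_k$, so $Y_{2k}=\e^{-V/2}f_k$ by uniqueness. Taking
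Wronskians in \eqref{relation} then gives the expressions
$\beta_j=-W[Y_D,Y_{2j}]/W[Y_0,Y_D]$ and $\kappa_j=W[Y_0,Y_{2j}]/W[Y_0,Y_D]$ used
there. The values $a_k$ were chosen only to obtain this agreement.
\end{remark}

\subsection{The inhomogeneous problem}

The following lemma takes the place of the asymptotic analysis in sectors.

\begin{lemma}\label{moments}
Let $g$ be continuous on $\Sigma\setminus\{0\}$, with $|g(x)|\leq M\e^{-c|x|^D}$
for some $M,c>0$. If $\int_\Sigma x^mg\dd x=0$ for all $m\geq0$, then $g=0$.
\end{lemma}

\begin{proof}
Fix $r\in\iv0{D-1}$. Since $x^D=|x|^D$ on $\Sigma$,
\[
\int_\Sigma\e^{-sx^D}x^rg(x)\dd x=\int_0^\infty\e^{-st^D}\psi_r(t)\dd t,
\qquad\text{where}\quad
\psi_r(t)=t^r\sum_{k=0}^{D-1}\zeta^{k(r+1)}g_k(t).
\]
The left-hand side is analytic for $\operatorname{Re}s>-c$. Up to sign, its
derivatives at $s=0$ are moments of $g$, so it vanishes identically. Taking
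$s=0,1,2,\dots$, we see that $\psi_r$ integrates to zero against every polynomial
in $\e^{-t^D}$. By Weierstrass's theorem these polynomials uniformly approximate
every continuous function of compact support in $(0,\infty)$, so $\psi_r=0$. The
discrete Fourier matrix $(\zeta^{k(r+1)})_{r,k}$ is invertible, and hence every
$g_k$ vanishes.
\end{proof}

\begin{proposition}\label{image}
A polynomial $Q$ belongs to $L\Pol$ if and only if $\Theta_j[Q]=0$ for all
$j\in J$.
\end{proposition}

\begin{proof}
Let $P\in\Pol$. Antisymmetrising \eqref{green} and using $Lf_k=0$ gives
$\e^{-V}f_k\,LP=-\lambda(\e^{-V}W[f_k,P])'$. Thus
\[
\int_0^{\zeta^k\infty}f_k\,(LP)\,\e^{-V}\dd x=\lambda\e^{-V(0)}\,W[f_k,P](0).
\]
Recalling that $\Sigma_{D/2}$ points inwards, we obtain from \eqref{relation}
\[
\int_\Sigma(LP)\,\omega_j\dd x
=\lambda\e^{-V(0)}\,W[f_j-\beta_jf_0-\kappa_jf_{D/2},\,P](0)=0.
\]
So $L\Pol\subset\bigcap_{j\in J}\ker\Theta_j$.

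Next suppose that $\sum_jc_j\Theta_j=0$ on $\Pol$. Then $\sum_jc_j\omega_j=0$ by
Lemma~\ref{moments}. On the ray $\Sigma_j$, $j\in J$, this function equals
$c_jf_j\e^{-V}$, so $c_j=0$. The $D-2$ functionals $\Theta_j$ are therefore
linearly independent, and their common kernel has codimension $D-2$. By
\eqref{codim}, it equals $L\Pol$.
\end{proof}

\subsection{Multiple orthogonality}

From now on $n\geq1$ is fixed.

\begin{lemma}\label{interp}
The map
$Q\mapsto\big(\Xi_0[Q],\dots,\Xi_{n-1}[Q],(\Theta_j[Q])_{j\in J}\big)$ is a
bijection from $\Pol_{n+D-3}$ to $\C^{n+D-2}$.
\end{lemma}

\begin{proof}
The dimensions agree. If $Q$ is in the kernel, then $Q=LP$ with $P\in\Pol_{n-1}$,
by Proposition~\ref{image} and \eqref{degree}. By \eqref{byparts},
$\langle\overline P,P\rangle_S=\int_\R\overline P\,Q\,\e^{-V}\dd x=0$, so $P=0$.
\end{proof}

In particular, for each $s\in J$ there is a unique $R_n^{(s)}\in\Pol_{n+D-3}$ with
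$\Xi_m[R_n^{(s)}]=0$ for $m<n$ and $\Theta_j[R_n^{(s)}]=\delta_{js}$ for $j\in J$.
We write $\boldsymbol R_n$ for the column vector $(R_n^{(s)})_{s\in J}$.

\begin{corollary}[Multiple orthogonality]\label{MOP}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textup{(Type II)} $\Psi_n$ is the only monic polynomial $Q$ of degree
$n+D-2$ such that $\Xi_m[Q]=0$ for $m\in\iv0{n-1}$ and $\Theta_j[Q]=0$ for
$j\in J$.
\item \textup{(Type I)} There is exactly one pair $(P,(c_j)_{j\in J})$, with $P$
monic of degree $n$ and $c_j\in\C$, such that
\[
\int_\Sigma x^m\Big(Pw+\sum_{j\in J}c_j\omega_j\Big)\dd x=0,
\qquad m\in\iv0{n+D-3}.
\]
In this pair $P=P_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) $\Psi_n$ satisfies the conditions by \eqref{byparts} and
Proposition~\ref{image}. The difference of two solutions is zero by
Lemma~\ref{interp}.

(2) For $Q\in\Pol_{n+D-3}$, the polynomial $Q-\sum_s\Theta_s[Q]R_n^{(s)}$ lies in
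$L\Pol_{n-1}$ by Proposition~\ref{image}. It is thus equivalent to impose the
conditions with $x^m$ replaced by $LP_0,\dots,LP_{n-1}$ and by the $R_n^{(s)}$. The
first group says that $\langle P,P_m\rangle_S=0$ for $m<n$, that is, $P=P_n$. The
second says that $2\pi\ii\,c_s=\int_\R R_n^{(s)}P\,\e^{-V}\dd x$.
\end{proof}

\subsection{The Riemann--Hilbert problems}

Define the $D\times D$ matrices
\[
G=\begin{pmatrix}1&w&\bom\\0&1&\mathbf0\\\mathbf0&\mathbf0&\mathbb{I}_{D-2}\end{pmatrix},
\qquad
\Lambda_n(z)=\operatorname{diag}\big(z^{n+D-2},z^{-n},z^{-1},\dots,z^{-1}\big).
\]
Both have determinant $1$.

\begin{rhp}\label{RHP1}
Find a $D\times D$ matrix function $A_n$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item It is analytic on $\C\setminus\Sigma$.
\item It extends continuously to $\Sigma\setminus\{0\}$ from the left $(+)$ and
from the right $(-)$, and $A_n^+=A_n^-G$.
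\item It is bounded near $0$.
\item $A_n(z)=(\mathbb{I}+\bigO(z^{-1}))\Lambda_n(z)$ as $z\to\infty$.
\end{enumerate}
\end{rhp}

\begin{rhp}\label{RHP2}
Find $\widehat A_n$ with the same four properties, but with $G$ and $\Lambda_n$
replaced by their inverse transposes $G^{-\mathsf T}$ and $\Lambda_n^{-1}$.
\end{rhp}

The facts we need about Cauchy transforms are standard. One integration by parts
yields all of them, including the behaviour at the vertex of the star.

\begin{lemma}\label{cauchy}
Let $g=Qw$ or $g=Q\omega_j$, where $Q\in\Pol$. Then $Cg$ is analytic on
$\C\setminus\Sigma$, is bounded near $0$, and extends continuously to each side of
$\Sigma\setminus\{0\}$, with $(Cg)^+-(Cg)^-=g$. For every $N\geq0$, uniformly as
$z\to\infty$ in $\C\setminus\Sigma$,
\begin{equation}\label{expansion}
Cg(z)=-\frac1{2\pi\ii}\sum_{m=0}^{N-1}z^{-m-1}\int_\Sigma x^mg\dd x
+\bigO(z^{-N-1}).
\end{equation}
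\end{lemma}

\begin{proof}
Analyticity is clear. With the principal branch of the logarithm,
\[
2\pi\ii\,Cg(z)=-\sum_kg_k(0)\log(-\zeta^{-k}z)
-\sum_k\int_0^\infty g_k'(t)\log(t-\zeta^{-k}z)\dd t.
\]
We have $\sum_kg_k(0)=0$: this is immediate for $Qw$, and follows from
\eqref{relation} for $Q\omega_j$. So $\log|z|$ cancels from the first sum, which
is therefore bounded. Each $g_k'$ is continuous and rapidly decreasing, and
$\log|t|$ is locally integrable. The integrals consequently extend continuously to
either side of the rays and are $\bigO(\log(2+|z|))$. Hence
$Cg(z)=\bigO(\log(2+|z|))$ on all of $\C\setminus\Sigma$.

When $z$ crosses $\Sigma_k$ anticlockwise at $\zeta^ks$, the function
$\log(t-\zeta^{-k}z)$ jumps by $-2\pi\ii$ for $t<s$ and is continuous for $t>s$.
So $Cg$ jumps by $g_k(0)+\int_0^sg_k'\dd t=g_k(s)$, as claimed. Finally, the
geometric series gives
\[
Cg(z)=-\frac1{2\pi\ii}\sum_{m=0}^{N+1}z^{-m-1}\int_\Sigma x^mg\dd x
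+z^{-N-2}\,C(x^{N+2}g)(z),
\]
and the logarithmic bound, applied to $x^{N+2}g$, yields \eqref{expansion}.
\end{proof}

To a polynomial $Q$ we attach the row vector of length $D$
\[
\rho[Q]=\big(Q,\ C(Qw),\ C(Q\bom)\big).
\]
By Lemma~\ref{cauchy} it has properties (1)--(3) of RHP~\ref{RHP1}. To deal with
property (4), let
\begin{gather*}
\mathscr E_n=\{Q\in\Pol_{n+D-2}:\ \Xi_m[Q]=0\text{ for }0\leq m\leq n-2\},\\
\ell[Q]=\Big(\text{coefficient of }x^{n+D-2}\text{ in }Q,\ \
-\frac{\Xi_{n-1}[Q]}{2\pi\ii},\ \ (\Theta_j[Q])_{j\in J}\Big)\in\C^D.
\end{gather*}
Then \eqref{expansion} says that
\begin{equation}\label{rowasymp}
\rho[Q](z)=\big(\ell[Q]+\bigO(z^{-1})\big)\Lambda_n(z),\qquad Q\in\mathscr E_n.
\end{equation}

\begin{theorem}\label{solution}
RHP~\ref{RHP1} and RHP~\ref{RHP2} each have exactly one solution, namely
\begin{equation}\label{An}
A_n=\begin{pmatrix}
\rho[\Psi_n]\\[3pt]
-\frac{2\pi\ii}{h_{n-1}}\,\rho[LP_{n-1}]\\[3pt]
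\rho[\boldsymbol R_n]
\end{pmatrix},
\qquad
\widehat A_n=A_n^{-\mathsf T},
\end{equation}
where $\rho[\boldsymbol R_n]$ consists of the $D-2$ rows $\rho[R_n^{(s)}]$. In
particular $(A_n)_{11}=\Psi_n$. Moreover
\begin{equation}\label{rows}
\rho[Q]=\ell[Q]\,A_n\qquad\text{for all }Q\in\mathscr E_n.
\end{equation}
\end{theorem}

\begin{proof}
Let $Q_1,\dots,Q_D$ be the polynomials $\Psi_n$, $-2\pi\ii\,LP_{n-1}/h_{n-1}$ and
$R_n^{(s)}$, $s\in J$, in this order. By \eqref{byparts}, \eqref{degree},
Proposition~\ref{image} and the definition of $R_n^{(s)}$, they lie in
$\mathscr E_n$ and $\ell[Q_i]$ is the $i$th unit row vector $\mathsf e_i$. So the
matrix $A_n$ in \eqref{An} solves RHP~\ref{RHP1}, by \eqref{rowasymp}. By
Lemma~\ref{interp}, $\ell$ is injective on $\mathscr E_n$. Hence
$Q=\sum_i\ell[Q]_i\,Q_i$ for every $Q\in\mathscr E_n$, which gives \eqref{rows}.

The remainder is the usual Liouville argument. The function $\det A_n$ has no
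jump, is bounded near $0$ and tends to $1$ at infinity. By the theorems of Morera
and Liouville it is identically $1$, so $A_n^{-\mathsf T}$ exists and solves
RHP~\ref{RHP2}. If $A$ and $B$ are arbitrary solutions of RHP~\ref{RHP1} and
RHP~\ref{RHP2} respectively, the same reasoning gives $AB^{\mathsf T}=\mathbb{I}$.
This proves uniqueness for both problems.
\end{proof}

\subsection{Christoffel--Darboux-type formula}

\begin{theorem}\label{CD}
For every $n\geq1$ we have $(\widehat A_n)_{22}=(A_n^{-1})_{22}=P_n$, and the
formula \eqref{CDformula} holds.
\end{theorem}

\begin{proof}
Fix $x\in\C\setminus\Sigma$ and put
\[
K(y)=\mathbb{K}_n(x,y),\qquad Q(y)=2\pi\ii\,(y-x)K(y).
\]
Then $K\in L\Pol_{n-1}$, so $\deg Q\leq n+D-2$. If $q\in\Pol_n$ has coefficient
$a$ at $y^n$, then \eqref{kernel} and \eqref{byparts} give
\begin{equation}\label{reproduce}
\int_\R q\,K\,\e^{-V}\dd y
=\sum_{m=0}^{n-1}\frac{\langle q,P_m\rangle_S}{h_m}P_m(x)=q(x)-aP_n(x).
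\end{equation}
Take $q(y)=(y-x)y^m$. The cases $m\leq n-2$ show that $Q\in\mathscr E_n$, and the
case $m=n-1$ shows that $\ell[Q]_2=P_n(x)$.

Now evaluate $\rho[Q]$ at the point $x$. The factor $y-x$ cancels the Cauchy
kernel, leaving
\[
\rho[Q](x)=\Big(0,\ \int_\R K\e^{-V}\dd y,\ \int_\Sigma K\bom\dd y\Big)
=(0,1,\mathbf0)=\mathsf e_2,
\]
by \eqref{reproduce} with $q=1$ and by Proposition~\ref{image}. Comparing with
\eqref{rows}, we find
\[
\ell[Q]=\mathsf e_2A_n^{-1}(x),
\qquad\text{and hence}\qquad
\rho[Q](y)=\mathsf e_2A_n^{-1}(x)A_n(y).
\]
The second entry of the first identity is $P_n(x)=(A_n^{-1})_{22}(x)$. The first
entry of the second identity is \eqref{CDformula}. The second row $\ell[Q]$ of
$A_n^{-1}(x)$ is polynomial in $x$, and the first column of $A_n(y)$ is polynomial
in $y$, so both formulas extend to points of $\Sigma$.
\end{proof}

\section{Discussion}

The proof shows that the Riemann--Hilbert representation depends on the equation
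$Lf=0$ only through one bounded solution on each ray and the linear relations
among these solutions. We have not reproved the auxiliary results of \cite{Little}
on sectorial asymptotics, Stokes multipliers and the recurrence in $n$, since the
main results do not need them. They may well be needed for a steepest descent
analysis of $A_n$.

The non-Hermitian case is raised at the end of \cite{Little}, where the
independence of two prescribed Sibuya solutions is identified as an obstacle. For
the description of $L\Pol$ this obstacle can be avoided. Let $V$ be a complex
polynomial of any degree $D\geq3$, with the variable rotated so that $\gamma>0$,
let $\lambda\in\C\setminus\{0\}$, and orient all the rays outwards. Then
\eqref{codim} and Lemmas~\ref{rays} and~\ref{moments} hold with the same proofs.
The space $\mathscr R=\{c\in\C^D:\sum_kc_kf_k=0\}$ has dimension at least $D-2$,
because the $f_k$ lie in a space of dimension two. As in the proof of
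Proposition~\ref{image}, the map
\[
c\longmapsto\Big(Q\mapsto\sum_{k=0}^{D-1}c_k\int_0^{\zeta^k\infty}Qf_k\,\e^{-V}\dd x\Big)
\]
sends $\mathscr R$ injectively into the annihilator of $L\Pol$, which has
dimension $D-2$. It is therefore onto, and these integrals again characterise
$L\Pol$. It also follows that $\dim\mathscr R=D-2$, so some two of the $f_k$ are
always independent. What does not carry over is the positivity used in
Lemma~\ref{interp}. In that setting the non-degeneracy of the bilinear form has to
be assumed.

\end{document}
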